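# Simple hyperbolic saddles for the quasi-geostrophic equation close at most exponentially

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

It is an open problem whether a smooth solution of the two-dimensional quasi-geostrophic equation can become singular in finite time. The classical candidate, proposed by Constantin, Majda and Tabak [1], is a saddle in the level sets whose two branches close on each other. Córdoba [3] made this precise with the notion of a simple hyperbolic saddle. He proved that its angle $\gamma$ stays positive in finite time and obeys $\gamma(t)\ge\exp(-Ce^{Ct})$.

In this paper we remove one exponential:
$$\gamma(t)\ge c\,\gamma(0)\,e^{-Ct}.$$
We also construct solutions which show that this estimate is optimal. The second exponential in [3] comes from a logarithm in the modulus of continuity of the stream function. We compute the term responsible for the logarithm and find that it does not close a saddle.

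We prove two further results. First, the gradient stays bounded near a simple saddle on finite time intervals. This needs only bi-Lipschitz coordinates, and no geometric hypothesis away from the saddle. Second, the exponential bound holds for the whole family of generalized quasi-geostrophic equations, including the more singular ones.

## 2. The equation and earlier work

We consider
$$\partial_t\theta+(u+v)\cdot\nabla\theta=0,\qquad u=\nabla^\perp\psi,\qquad \psi=-(-\Delta)^{-1/2}\theta \tag{1}$$
on $\mathbb R^2\times[0,T)$. Here $v$ is a given smooth divergence-free field with bounded gradient. The quasi-geostrophic equation is the case $v=0$. Allowing $v$ lets us use moving frames and background strains.

With $z^\perp=(-z_2,z_1)$, the velocity is
$$u=\mathrm{p.v.}\,K*\theta,\qquad K(z)=\frac{z^\perp}{2\pi|z|^3}.$$
A smooth solution is one in $C([0,T);H^k)$ for all $k$. The quantity $M=\|\theta\|_{L^\infty}+\|\theta\|_{L^2}$ is conserved, and it controls $u$ in $L^2\cap BMO$. By the John–Nirenberg inequality, every subset $E$ of a unit disc satisfies
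$$\int_E|u|\le C|E|\log(2+1/|E|). \tag{2}$$
For $v=0$, a solution can break down only if $\nabla\theta$ becomes unbounded [1].

The simulations in [1] suggested blow-up at a saddle. Later ones [2], [11] did not, and were fitted by double exponential growth. After [3], Córdoba and Fefferman [4] proved a double exponential lower bound for the distance between two level curves in semi-uniform collapse. Deng, Hou, Li and Yu [6] obtained double and triple exponential bounds for the gradient under hypotheses on a segment of a level curve. To our knowledge, the double exponential has remained the best bound for the angle. In the opposite direction, He and Kiselev [9] found periodic solutions which either blow up or have exponentially growing second derivatives.

We borrow two ideas. Following the area between level curves is the method of Córdoba and Fefferman [4], [5]. Computing the stream function along the separatrices from the motion of the coordinates is the method of [3, Lemmas 2 and 3]. The main new ingredient is Lemma 2 below.

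## 3. Hyperbolic saddle scenario

Let $\mathbb D$ be the unit disc and let $L\ge1$. As in [3], put
$$\rho(y,t)=(y_2+\beta(t)y_1)(\delta(t)y_1-y_2),\qquad |\beta|,|\delta|\le L,\qquad \gamma=\beta+\delta>0 .$$
The lines $\rho=0$ cut $\mathbb D$ into four sectors. We call the two with $\rho>0$ the *wedges*. Their opening is comparable to $\gamma$.

*Definition* 1. A smooth solution of (1) has a *simple saddle* on $[0,T)$ if there are maps $G_t:\mathbb D\to\mathbb R^2$ with the following properties.

(i) $L^{-1}|y-y'|\le|G_t(y)-G_t(y')|\le L|y-y'|$.

(ii) In each sector, $\theta(G_t(y),t)$ is a function of $\rho$ and $t$. This function, the *profile* of the sector, is not constant near $\rho=0$ at any time.

(iii) The centre $X(t)=G_t(0)$ moves with the fluid, $|X'|\le L$, and $|v|\le L$ on $G_t(\mathbb D)$.

The saddle is *symmetric* if the two sectors with $\rho<0$ have the same profile. It is *nowhere flat* if at no time is $\theta$ constant on a disc in $G_t(\mathbb D)$.

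We use either of two further hypotheses.

**(H1)** The saddle is symmetric, and $[\nabla G_t]_{C^\alpha(\mathbb D)}\le L$ for some $\alpha\in(0,1]$.

**(H2)** $\beta,\delta\in C^1([0,T))$, and $G$ is $C^2$ in $(y,t)$ with first and second derivatives bounded by $L$.

In (H1) the functions $G_t,\beta,\delta$ need not even be continuous in time. In (H2) the four profiles may be different.

*Remark* 1. The saddles of [3, Theorems 1 and 2] are nowhere flat and satisfy (H2). One takes for $G_t$ the rescaled inverse, near the centre, of the coordinates used there. The centre moves with the fluid for the following reason. In the nowhere flat case, a path in a level set of $\theta$ stays on one curve $\rho=\text{const}$, and the centre is the only branch point of these curves. If one writes $\theta=\tilde\theta(\rho,t)$, as in [3, Section 5], then (H1) holds as well.

**THEOREM 1.** *Let $\theta$ have a simple saddle on $[0,T)$, $T\le\infty$, satisfying* (H1) *or* (H2). *Then*
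$$\Big|\log\frac{\gamma(t)}{\gamma(s)}\Big|\le C(1+|t-s|)\qquad(0\le s,t<T),$$
*where $C$ depends only on $L$, $\alpha$ and $M$. Under* (H2) *we have $|\gamma'|\le C\gamma$.*

**COROLLARY 1.** *If in addition the saddle is nowhere flat, then*
$$|\theta(G_t(y),t)-\theta(X(t),t)|\le Ce^{Ct}|\rho(y,t)|\qquad(y\in\mathbb D),$$
*where $C$ may also depend on the initial data.*

Thus the front around the separatrices has thickness at least $ce^{-Ct}$, and $|\nabla^2\theta(X(t),t)|\le Ce^{Ct}$.

**THEOREM 2.** *Let $\theta$ have a simple saddle on $[0,T)$ with $T<\infty$. Assume neither* (H1) *nor* (H2). *Then $\inf\gamma>0$. If the saddle is nowhere flat, there is $r_*>0$ such that*
$$\sup_{t<T}\|\nabla\theta(\cdot,t)\|_{L^\infty(B(X(t),r_*))}<\infty .$$

**THEOREM 3.** (a) *For $v=(x_1,-x_2)$, equation* (1) *has a smooth solution on $[0,\infty)$ with a nowhere flat simple saddle that satisfies* (H1) *with $\alpha=1$ and has $\gamma(t)=2e^{-2t}$.*

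(b) *Let $v=0$. There are constants $L,M_0,\lambda>0$ with the following property. For every $T<\infty$ there is a smooth compactly supported solution on $[0,T]$, with $M\le M_0$, having a simple saddle that satisfies* (H1) *and* (H2) *with constant $L$ and has $\gamma(t)=\gamma(0)e^{-2\lambda t}$.*

*Remark* 2. By (b), the term $|t-s|$ in Theorem 1 cannot be replaced by any $o(|t-s|)$, even for the unmodified equation. In that example $\gamma(0)$ depends on $T$, and $\theta$ vanishes on part of the chart. We do not construct a single solution with $v=0$ that closes exponentially for all time. Nor do we prove an exponential bound for $\sup|\nabla\theta|$. For saddles with no uniform control of the coordinates we obtain only a necessary condition for closing, Theorem 4(b).

## 4. Areas and velocities near the separatrices

In Sections 4–6 we use the frame of the centre. Thus $X=0$, and $v$ is replaced by $v-X'$. Constants, including those in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $L,\alpha,M$ unless we say otherwise.

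We call $G_t(\{\rho=0\})$ the *cross*, and the images of the branches of the hyperbolas $\rho=\text{const}$ the *leaves*. Write $B_R=B(0,R)$ and $r=L^{-5}/10$. By invariance of domain, $G_t(\mathbb D)\supset B_{1/L}$.

**LEMMA 1.** *Inside $B_{4r}$, the cross and the sectors move with the fluid. If the saddle is nowhere flat, so do the leaves that meet $B_{2r}$ and the regions that they and the cross bound. For any of these moving regions $E(t)$, and any $\chi\in C_c^\infty(B_{3r})$,*
$$\frac d{dt}\int_{E(t)}\chi=\int_{E(t)}(u+v)\cdot\nabla\chi. \tag{3}$$

*Proof.* By (ii), the cross is the path component of $0$ in a level set of $\theta$ in $G_t(\mathbb D)$. In the nowhere flat case, each leaf is also a path component of a level set.

Two points of $B_R$ that lie in the same cross, leaf, sector or region can be joined within it by a path in $B_{L^2R}$. If $t$ is close to $s$, the flow between these times moves points of $B_{1/L}$ by less than $r$. It also preserves $\theta$ and fixes $0$. Taking $R=1/(2L^3)$, we see that within $B_R$ it maps the cross into the cross, both forward and backward in time. In the nowhere flat case it likewise maps each leaf into a leaf.

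A path in $B_{4L^2r}$ that avoids one of these curves therefore has an image that avoids the corresponding curve. This gives the assertion about sectors and regions. Incompressibility now gives (3). ∎

At a fixed time, the shear $y_2\mapsto y_2-\frac12(\delta-\beta)y_1$ brings $\rho$ to the normal form
$$\rho=\kappa^2y_1^2-y_2^2,\qquad\kappa=\gamma/2. \tag{4}$$
After a dilation of $y$, this changes only the value of $L$.

The next lemma describes the velocity on the wedges at the scale of their thickness. It may be as large as $\log(1/\kappa)$. However, the large part is tangent to the wedges and has the same signed speed all along them.

**LEMMA 2.** *Fix $t$. Assume* (4), *$\kappa\le1/10$ and $[\nabla G]_{C^\alpha}\le L$. For $|s|\le1/2$ put*
$$P=G(s,0),\qquad \tau(s)=\frac{\partial_1G(s,0)}{|\partial_1G(s,0)|},\qquad U(P)=\int_{|x-P|>\kappa}K(P-x)\theta(x)\,dx .$$
*Then $U(P)=V\tau(s)+O(1)$, where*
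$$V=\frac{\operatorname{sgn}\det\nabla G}{\pi}\int_{2\kappa}^{1/4}\big[\theta(G(0,h))-\theta(G(0,-h))\big]\frac{dh}h .$$
*In particular $V$ does not depend on $s$, and $V=0$ for a symmetric saddle.*

*Proof.* Write $x=G(s+z_1,z_2)$ and $A=\nabla G(s,0)$. The complement of the image of the square $|z_1|,|z_2|<1/4$ is at distance $\gtrsim1$ from $P$. By the Cauchy–Schwarz inequality it contributes $O(1)$. In the square,
$$K(P-x)\,|\det\nabla G|=-K(Az)\,|\det A|+O(|z|^{\alpha-2}),$$
and the error is integrable.

We may replace the condition $|x-P|>\kappa$ by $|z|>\kappa$ at a cost $O(1)$. We may also discard the strip $|z_2|\le2\kappa$, because the integral of $|z|^{-2}$ over $\{|z|>\kappa,\ |z_2|\le2\kappa\}$ is $O(1)$.

What remains lies in the sectors $\rho<0$. There we label the leaves by
$$h=\operatorname{sgn}(z_2)\big(z_2^2-\kappa^2(s+z_1)^2\big)^{1/2},$$
so that $\theta(x)=\theta(G(0,h))$. We have $|h|>\kappa$, $z_2=h+O(\kappa^2/|h|)$ and $\partial z_2/\partial h=1+O(\kappa^2/h^2)$. Hence
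$$K(Az)\,dz=\Big[K(A(z_1,h))+O\Big(\frac{\kappa^2}{h^2(z_1^2+h^2)}\Big)\Big]dz_1\,dh .$$
The integral of this error is $\lesssim\int_\kappa^\infty\kappa^2h^{-3}dh\lesssim1$. At a further cost $O(1)$, we let $h$ range over $2\kappa<|h|<1/4$ and $z_1$ over $\mathbb R$.

The line $z_1\mapsto A(z_1,h)$ consists of the points $\sigma\tau+d\tau^\perp$, $\sigma\in\mathbb R$, where $d=h\det A/|Ae_1|$. Along it $d\sigma=|Ae_1|\,dz_1$. Since
$$\int_{\mathbb R}K(\sigma\tau+d\tau^\perp)\,d\sigma=-\frac{\tau}{\pi d},$$
we obtain
$$-\int_{\mathbb R}K(A(z_1,h))\,|\det A|\,dz_1=\frac{\operatorname{sgn}\det A}{\pi h}\,\tau .$$
It remains to multiply by $\theta(G(0,h))$ and integrate in $h$. ∎

**LEMMA 3.** *For each fixed $N\ge1$, and all $p,q\in B(P,N\kappa)$,*
$$\int_{B(P,N\kappa)}|u-U(P)|\lesssim_N\kappa^2,\qquad \psi(q)-\psi(p)=\det(q-p,U(P))+O_N(\kappa).$$

*Proof.* Split $\theta$ into its restriction to $B(P,2N\kappa)$ and the rest. The first part has velocity $O(\kappa)$ in $L^2$ and stream function $O(\kappa)$ in $L^\infty$. The velocity of the second part equals $U(P)+O(1)$ on $B(P,N\kappa)$, because $|\nabla K|\lesssim|z|^{-3}$. Finally, $a\cdot\nabla\psi=\det(a,u)$ for every vector $a$. ∎

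## 5. Proof of Theorem 1

In the symmetric case the large part of the velocity is absent, and we follow the area of the wedges. In the other case the large part would open one wedge and close the other. This cannot be what changes the angle, since both wedges have the same one.

*Proof under* (H1). Use the normal form (4) at each time. Fix $\chi\in C_c^\infty(B_{3r})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2r}$. Let $E_1(t),E_2(t)$ be the two pairs of opposite sectors, followed with the flow, and put $a_j=\int_{E_j}\chi$.

The functions $a_j$ are $C^1$. At each time, the pair forming the wedges has $a_j\approx\kappa$, and the other pair has $a_j\approx1$. Therefore
$$\min(a_1,a_2)\approx\gamma,\qquad a_j\approx|E_j\cap B_{3r}|. \tag{5}$$

We claim that $|a_j'|\lesssim a_j$. If $E_j$ is not the pair of wedges, or if $\kappa>1/10$, this follows from (3) and the $L^2$ bound on $u$. Otherwise, cover $E_j\cap B_{3r}$ by $O(1/\kappa)$ discs $B(G(s,0),N\kappa)$ with $|s|\le1/2$ and $N=N(L)$. Since $V=0$, Lemmas 2 and 3 show that the integral of $|u+v|$ over each disc is $O(\kappa^2)$. By (3), $|a_j'|\lesssim\kappa\approx a_j$.

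Thus $\log\min(a_1,a_2)$ is Lipschitz in time, and (5) gives the theorem. ∎

*Proof under* (H2). We keep the original variables. Let $\Psi$ be a stream function of $u+v$, and let $D=\det\nabla_yG$. We take $D>0$, as the other case differs only by a sign.

Let $m(t)$ stand for $\delta(t)$ or $-\beta(t)$, and put $\Gamma(s,t)=G_t(s,m(t)s)$. By Lemma 1 and continuity, this curve moves with the fluid for $|s|\le2s_0$, where $s_0=s_0(L)>0$ is small. So $\partial_t\Gamma-(u+v)$ is tangent to it, and
$$\partial_s\big[\Psi(\Gamma)\big]=\det(\partial_s\Gamma,\partial_t\Gamma)=m'sD+\det(\partial_1G+m\,\partial_2G,\ \partial_tG). \tag{6}$$
Integrating in $s$ gives
$$\Psi(\Gamma(s,t))-\Psi(0)=m'I(m,s)+R(m,s),\qquad I(m,s)=\int_0^s\sigma D(\sigma,m\sigma)\,d\sigma .$$
The functions $I$ and $R$ are bounded and Lipschitz in $m$. Moreover $I(m,\pm s_0)\approx1$, with a positive sign in both cases.

The left side is $O(1)$, since $\theta\in L^2\cap L^\infty$ and $v$ is bounded. Hence
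$$|\beta'|+|\delta'|\lesssim1. \tag{7}$$
This proves $|\gamma'|\lesssim\gamma$ unless $\gamma$ is small, which we now assume.

Let $q_s=G_t(s,\delta s)$ and $p_s=G_t(s,-\beta s)$. Subtracting the two formulas and using (7), we get
$$\Psi(q_s)-\Psi(p_s)=\gamma'I(\delta,s)+O(\gamma). \tag{8}$$

Next apply Lemmas 2 and 3 at the point $P=G_t(s,\bar ms)$, where $\bar m=(\delta-\beta)/2$. There $\tau$ is the direction of $\partial_1G+\bar m\,\partial_2G$, and $q_s-p_s=\gamma s\,(\partial_2G+O(\gamma))$. Therefore $\det(q_s-p_s,\tau)=-\gamma s\,\ell(s)$ with $\ell(s)\approx1$, and
$$\Psi(q_s)-\Psi(p_s)=-\gamma s\,\ell(s)V+O(\gamma). \tag{9}$$

Equate (8) and (9), divide by $\ell(s)$, and add the results for $s=s_0$ and $s=-s_0$. The terms containing $V$ cancel, leaving
$$\gamma'\Big[\frac{I(\delta,s_0)}{\ell(s_0)}+\frac{I(\delta,-s_0)}{\ell(-s_0)}\Big]=O(\gamma).$$
The bracket is $\gtrsim1$, so $|\gamma'|\lesssim\gamma$. ∎

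## 6. Gradients near the saddle

In this section constants may depend on the solution, but not on $t$. We label a leaf by its sector and by $c=|\rho|$. The label of a moving leaf need not be continuous in time. The weighted area between the leaf and the cross is continuous in time and monotone in $c$, so continuity arguments are applied to that area.

*Proof of Corollary* 1. Take $\chi$ as in Section 5. Let $E$ lie between the cross and a leaf with $c\le c_0\gamma^3$, where $c_0$ is small. Use the two linear factors of $\rho$ as coordinates; the Jacobian is $\gamma$. This gives
$$a:=\int_E\chi\approx\frac c\gamma\log\frac{\gamma^2}c\approx\frac c\gamma\log\frac1c,\qquad |E\cap\operatorname{supp}\nabla\chi|\lesssim\frac c\gamma .$$
By (2) and (3), $|a'|\lesssim a$.

Fix $t$. By Theorem 1, $\gamma(s)\gtrsim e^{-Ct}$ on $[0,t]$. Suppose that $c(t)\le e^{-C_1(t+1)}$, with $C_1$ large, and follow the leaf backward. The bound $a(s)\le e^{Ct}a(t)$ keeps it in the range $c\le c_0\gamma^3$ down to time $0$. Consequently
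$$c(0)\log\frac1{c(0)}\lesssim e^{Ct}c(t)\log\frac1{c(t)},$$
which implies $c(0)\lesssim e^{2Ct}c(t)$.

At time $0$ the leaf passes within $O(c(0))$ of the cross. So the value of $\theta$ on it differs from $\theta(X)$ by $O(c(0))$, and the assertion follows. For $c(t)>e^{-C_1(t+1)}$ it follows from the boundedness of $\theta$. ∎

*Proof of Theorem* 2. The relations (5) use only Definition 1. Together with (2) and (3) they give $|a_j'|\lesssim a_j\log(2+1/a_j)$. Hence $\gamma\ge\exp(-Ce^{Ct})$, and $\inf\gamma>0$.

After a linear change of $y$ and an increase of $L$, we may therefore assume that $\rho=y_1y_2$ at all times. Now choose $0\le\chi\le1$ supported in $\{r/2<|x|<3r\}$ and equal to $1$ on $\{r\le|x|\le2r\}$. There is $c_0>0$ such that the strip $E$ between the leaves $0\le c<c'\le c_0$ of one sector satisfies
$$a:=\int_E\chi\approx|E\cap\operatorname{supp}\chi|\approx c'-c. \tag{10}$$
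Here $c=0$ stands for the cross. The upper bounds hold because $|y|\gtrsim1$ on the preimage of $\operatorname{supp}\chi$. For the lower bounds, take $y^*$ on a half-axis bounding the sector, with $|G_t(y^*)|=3r/2$. Then $\chi\circ G_t=1$ on the disc $B(y^*,r/(2L))$, and the strip meets this disc in area $\gtrsim c'-c$.

*Step 1: Hölder continuity.* Let $t_0=\max(T-1,0)$ and $t_0\le s\le t<T$. By (2), (3) and (10), we have $|a'|\lesssim a\log(2+1/a)$. So there is $\mu>0$ such that $a(s)\lesssim a(t)^\mu$, as long as both labels stay below $c_0$.

Apply this first with $c=0$. We find $c_1>0$, independent of $t$, such that a leaf with label at most $c_1$ at time $t$ has label below $c_0$ throughout $[t_0,t]$. For any two such leaves in one sector, (10) then gives
$$(c'-c)(t_0)\lesssim\big((c'-c)(t)\big)^\mu .$$

The profiles at time $t_0$ are Lipschitz on $[0,c_0]$, since $\theta(\cdot,t_0)$ is smooth. Also, $\theta$ is constant along each moving leaf. Hence the profiles at time $t$ are uniformly $C^\mu$ on $[0,c_1]$. It follows that $\theta(\cdot,t)$ is uniformly Hölder continuous on discs contained in $G_t(\{|\rho|<c_1\})$.

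*Step 2: the Lipschitz bound.* Each point of $\operatorname{supp}\chi$ at which $|\rho|\le c_1/2$ is the centre of such a disc, of fixed radius. The singular integral $u$ is therefore uniformly bounded at these points.

As in Step 1, choose $c_2>0$ so that labels at most $c_2$ at time $t$ stay below $c_1/2$ on $[t_0,t]$. For strips between these leaves, (3) and (10) now give $|a'|\lesssim a$. Thus $(c'-c)(t_0)\lesssim(c'-c)(t)$, and the profiles are uniformly Lipschitz on $[0,c_2]$.

So $|\nabla\theta|\lesssim1$ on $G_t(\{|\rho|<c_2\})$. This set contains a disc of fixed radius about the centre. ∎

## 7. Saddles that close exponentially

*Proof of Theorem* 3(a). We construct the solution from $t=\infty$ by a Cauchy–Kowalevski argument, and then find the coordinates.

*Step 1: the solution.* Put $\theta(x,t)=g(a,b,t)$ with $(a,b)=(e^{-t}x_1,e^tx_2)$. Then (1) becomes
$$\partial_tg+w[g]\cdot\nabla g=0,\qquad \widehat{w[g]}(\xi)=-\frac{i\xi^\perp\hat g(\xi)}{m_t(\xi)},\qquad m_t(\xi)=(e^{-2t}\xi_1^2+e^{2t}\xi_2^2)^{1/2}.$$
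We shall use the two inequalities
$$m_t(\xi)\ge e^{t/2}|\xi_1|^{1/4}|\xi_2|^{3/4},\qquad m_t(\xi)\ge e^t|\xi_2|. \tag{11}$$

Let $\sigma(t)=2-e^{-t/2}$. We work with real, even functions for which $\hat g$ is continuous and
$$\|g\|=\sup_{t\ge0,\ \xi}\langle\xi\rangle^5e^{\sigma(t)|\xi|}|\hat g(\xi,t)|<\infty .$$
We have $|\eta^\perp\cdot(\xi-\eta)|\le|\xi|\min(|\eta|,|\xi-\eta|)$. Also, the integral
$$\int\big(\langle\eta\rangle^{-4}+\langle\xi-\eta\rangle^{-4}\big)|\eta_1|^{-1/4}|\eta_2|^{-3/4}\,d\eta$$
is bounded uniformly in $\xi$. So (11) gives
$$\big|(w[f]\cdot\nabla g)^\wedge(\xi,t)\big|\le C\|f\|\,\|g\|\,\langle\xi\rangle^{-5}\,e^{-t/2}|\xi|\,e^{-\sigma(t)|\xi|}.$$
Since $\int_t^\infty e^{-s/2}|\xi|e^{-\sigma(s)|\xi|}ds\le2e^{-\sigma(t)|\xi|}$, the bilinear map $(f,g)\mapsto\int_t^\infty w[f]\cdot\nabla g\,ds$ is bounded in this norm.

For small $\varepsilon>0$, the contraction principle therefore solves
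$$g=g_\infty+\int_t^\infty w[g]\cdot\nabla g\,ds,\qquad g_\infty=\varepsilon(1+2a^2)e^{-a^2-b^2},$$
with $\|g\|\le C\varepsilon$. This gives a global smooth solution of (1), and $g\to g_\infty$ uniformly.

*Step 2: the flow.* Write $f=\mathcal O(\eta)$ if $f$ and each of its spatial derivatives are $O(\eta)$, uniformly in space. By (11), $w=\mathcal O(\varepsilon e^{-t/2})$ and $\partial_bw=\mathcal O(\varepsilon e^{-t})$.

Let $\Phi_t=(A,B)$ send a position at time $t$ to its limit under the flow of $w$. This map is odd, $g(\cdot,t)=g_\infty\circ\Phi_t$, and
$$\Phi_t-\mathrm{id}=\int_t^\infty w(\cdot,s)\,ds+\mathcal O(\varepsilon^2e^{-t}).$$
In particular $\Phi_t-\mathrm{id}=\mathcal O(\varepsilon)$ and $\partial_b(\Phi_t-\mathrm{id})=\mathcal O(\varepsilon e^{-t})$.

*Step 3: the coordinates.* Near $a=0$ we have $\log(1+2a^2)-a^2=n(a)^2$, where $n$ is smooth and odd and $n'(0)=1$. So on a fixed strip $|a|\le a_0$, $b\in\mathbb R$,
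$$g=\varepsilon e^S,\qquad S=n(A)^2-B^2 .$$
Use $(a,B)$ as coordinates on the strip, and put $F(a,B)=n(A)^2$. Then $F=n(a)^2+\mathcal O(\varepsilon)$ and $\partial_BF=\mathcal O(\varepsilon e^{-t})$.

The function $S$ is strictly concave in $B$. It attains its maximum $S_*(a)$ at a point $B_*(a)=\mathcal O(\varepsilon e^{-t})$. With $d=B-B_*$,
$$S=S_*-d^2+dR,\qquad R=\int_0^1\big[\partial_BF(a,B_*+sd)-\partial_BF(a,B_*)\big]ds .$$
As $R$ vanishes at $d=0$, both $R$ and $R/d$ are $\mathcal O(\varepsilon e^{-t})$. Hence $S=S_*-\tilde b^2$, where
$$\tilde b=d\sqrt{1-R/d}=d-\frac{R}{1+\sqrt{1-R/d}}=B+\mathcal O(\varepsilon e^{-t}).$$
Thus $\tilde b=b+\mathcal O(\varepsilon)$ and $\partial_b^2\tilde b=O(\varepsilon e^{-t})$.

By symmetry, $S_*$ is even, $S_*(0)=0$ and $\tilde b(0,0)=0$. Since $S_*=n^2+\mathcal O(\varepsilon)$, we can write $S_*=\tilde a(a)^2$ with $\tilde a=n+\mathcal O(\varepsilon)$ and $\tilde a(0)=0$. Define
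$$y_1=e^t\,\tilde a(e^{-t}x_1),\qquad y_2=e^{-t}\,\tilde b(e^{-t}x_1,e^tx_2).$$
On a fixed disc about $0$, the map $x\mapsto y$ is close to the identity in $C^1$ and bounded in $C^2$, uniformly in $t$. The only second derivative with a growing factor is $\partial_2^2y_2=e^t\partial_b^2\tilde b$, which is $O(\varepsilon)$. Finally,
$$\theta=\varepsilon\exp\big(e^{2t}(e^{-4t}y_1^2-y_2^2)\big).$$
The rescaled inverse of $x\mapsto y$ is the required $G_t$, with $\beta=\delta=e^{-2t}$. ∎

The last formula shows that the exponential in Corollary 1 is also attained.

*Proof of Theorem* 3(b). We place a very weak filament at a stagnation point of a travelling wave. Small perturbations of steady flows were used to produce growth on long time intervals in [7] and [10].

*Step 1: a hyperbolic point.* We use the following result of Gravejat and Smets [8, Theorem 1 and Proposition 3], stated after a rotation and a choice of sign. There is a nonzero $\bar\theta\in C_c^\infty(\mathbb R^2\setminus\{x_2=0\})$ such that $\bar\theta(x-cte_1)$ solves (1) with $v=0$, for some constant $c$. It is odd in $x_2$ and even in $x_1$. On $\{x_2>0\}$ it is nonnegative and nonincreasing in $|x_1|$.

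For $x_2\ge0$ define
$$h(x_1,x_2,x_3)=\frac1{2\pi}\int_{x_2'>0}\frac{(x_2+x_2')\,\bar\theta(x')\,dx'}{\big((x_1-x_1')^2+(x_2+x_2')^2+x_3^2\big)^{3/2}} .$$
At $x_3=0$ this is the horizontal velocity induced by the lower vortex. Since $K$ is odd, the upper vortex does not move its own centre of mass. So $c$ is the $\bar\theta$-weighted mean of $h(\cdot,\cdot,0)$ over the upper vortex, and $c>0$.

The function $h$ is harmonic in three variables and tends to zero at infinity. It decreases in $|x_3|$. By the maximum principle, $c\le\max_{x_1}h(x_1,0,0)$.

In the frame of the wave, the velocity on the axis is $f(x_1)=2h(x_1,0,0)-c$. It has a positive maximum and tends to $-c$ at infinity. It is even, and $f'>0$ for $x_1<0$. To see the last point, write each $\bar\theta(\cdot,x_2')$ as a superposition of indicators of centred intervals. Thus there is $x_*<0$ with $f(x_*)=0$ and $\lambda:=f'(x_*)>0$.

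*Step 2: a passive scalar.* Choose a smooth $p(x_1)$ near $x_*$ with $fp'=\lambda p$ and $p'(x_*)=1$. Put $q=x_2/p'(x_1)$. These are coordinates on a box $|p|,|q|\le5r_0$ in which $\bar\theta=0$. By the symmetry in $x_2$, the steady flow in this box is
$$\dot p=\lambda p+O(q^2),\qquad\dot q=-\lambda q+O(q^3).$$
Fix $T$, and let $\eta>0$ be small. For $|p|\le2r_0$, $|q|\le\eta$ and $t\le T$, the particle at $(p,q)$ at time $t$ started from
$$p_0=e^{-\lambda t}(p+q^2E_1),\qquad q_0=e^{\lambda t}q(1+q^2E_2),$$
where $E_1,E_2$ are smooth in $(p,q,t)$.

Let $0<\kappa_0\ll\eta$. Take a smooth $\Theta$ with $\Theta(s)=s$ near $0$ and $\Theta(s)=0$ for $s\le-\kappa_0^2$. Take a cutoff $\zeta$ equal to $1$ on $[-3r_0,3r_0]$ and supported in $(-4r_0,4r_0)$. Let $\phi$ be the passive scalar carried by the steady flow, with initial value
$$\phi_0=\zeta(p)\,\Theta(\kappa_0^2p^2-q^2).$$
For $t\le T$, its support stays within $C_T\kappa_0$ of the axis. With $\kappa=\kappa_0e^{-2\lambda t}$, on $|p|\le2r_0$, $|q|\le\eta$ we have
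$$\phi=\Theta\big(e^{2\lambda t}(\kappa^2p^2-q^2E)\big),\qquad E=(1+q^2E_2)^2-\kappa^2E_1(2p+q^2E_1).$$

Let $\omega$ be a cutoff equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. Put
$$y_1=p,\qquad y_2=q+\omega(q/\eta)\,q\,(\sqrt E-1).$$
The correction to $q$ has $C^2$ norm in $(p,q,t)$ at most $C_T(\eta+\kappa_0^2/\eta)$. We make this small by choosing first $\eta$ and then $\kappa_0$. On the whole box $|p|,|q|\le2r_0$ we then have
$$\phi=\Theta\big(e^{2\lambda t}(\kappa^2y_1^2-y_2^2)\big),$$
because both sides vanish for $|q|\ge\eta/2$. The rescaled inverse $G_t$ of $x\mapsto y$ obeys bounds independent of $T$.

*Step 3: the active scalar.* Let $\theta^\varepsilon$ solve (1) with $v=0$ and data $\bar\theta+\varepsilon\phi_0$. By the standard local theory, it exists on $[0,T]$ for small $\varepsilon$. It converges to the travelling wave in every $C([0,T];H^k)$ as $\varepsilon\to0$.

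In the frame of the wave, let $\Phi^\varepsilon_t$ and $\Phi_t$ be the two flow maps. Then $\Sigma_t=\Phi_t^\varepsilon\circ\Phi_t^{-1}$ tends to the identity in $C^2$ in $(x,t)$, and
$$\theta^\varepsilon(\cdot,t)\circ\Sigma_t=\bar\theta+\varepsilon\phi(\cdot,t).$$
In the box, the right side equals $\varepsilon\phi$. So for small $\varepsilon$ the maps $\Sigma_t\circ G_t+cte_1$ define a symmetric simple saddle with $\beta=\delta=\kappa$. Its constants are independent of $T$. ∎

## 8. Similar results for the generalized equations

Now let $v=0$, and replace the stream function by
$$\psi=-k*\theta,\qquad k(z)=|z|^{-\nu},\qquad0<\nu<2 .$$
Only differences of $\psi$ are used, and these converge. Up to a constant factor, $\nu=1$ is the quasi-geostrophic equation. For $\nu>1$, boundedness of $\theta$ gives only $\psi\in C^{2-\nu}$. The argument of [3] then yields $|\gamma'|\lesssim\gamma^{2-\nu}$, which allows closing in finite time. The scenario has been considered in this range in [12], through upper and lower estimates for the stream function. We do not use those estimates.

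Our last result includes a statement with no uniformity hypothesis. Let $X(t)$ be a trajectory of nondegenerate saddle points, with Hessian $H(t)$. Let $\varphi(t)\in(0,\pi)$ be the angle between the null lines of $H(t)$. Define $r(t)$ as the supremum of the radii $r$ for which there is $G\in C^3(B_r;\mathbb R^2)$ such that $\theta\circ G$ is a function of $y\cdot Hy$ and
$$G(0)=X,\qquad\nabla G(0)=\mathrm{Id},\qquad|\nabla^2G|\le\frac1{2r},\qquad|\nabla^3G|\le\frac1{r^2}.$$
By the Morse lemma, $r(t)>0$.

**THEOREM 4.** *Let $0<\nu<2$.*

(a) *A symmetric simple saddle satisfying* (H2) *obeys $|\gamma'|\le C\gamma$, with $C=C(\nu,L,M)$.*

(b) *Every nondegenerate saddle of every smooth solution obeys*
$$\Big|\frac d{dt}\log\tan\frac\varphi2\Big|\le C_\nu\|\theta\|_{L^\infty}\,r(t)^{-\nu}.$$

In particular, a saddle cannot close at time $T$ if $r(t)\gtrsim(T-t)^p$ for some $p<1/\nu$.

*Proof of* (a). Formulas (6)–(8) hold unchanged. By (6) and (7), $\psi$ is uniformly Lipschitz along each separatrix. By (8), it therefore suffices to show, for small $\gamma$, that
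$$\psi(G(q))-\psi(G(p))=O(\gamma),$$
where $p=(s_0,-\beta s_0)$ and $q=(s,\delta s)$ for one $s=s_0+O(\gamma)$.

Let $A=\nabla G(p)$, and choose $s>0$ so that $|Aq|=|Ap|$. Then $s=s_0+O(\gamma)$. The linear involution $S$ that exchanges $p$ and $q$ is an isometry for the norm $|A\,\cdot|$. It preserves $\rho$ and each wedge, and exchanges the other two sectors. Hence it preserves $\theta\circ G$.

Let $\Omega\subset\mathbb D$ be a ball for this norm, of small fixed radius, centred at $\bar y=(p+q)/2$. It is invariant under $S$, so
$$\int_\Omega\big[k(A(q-y))-k(A(p-y))\big]\,|\det A|\;\theta(G(y))\,dy=0 .$$
We compare this kernel with the true one,
$$\big[k(G(q)-G(y))-k(G(p)-G(y))\big]\,|\det\nabla G(y)|.$$

For $|y-\bar y|\le C\gamma$ we have $\nabla G=A+O(\gamma)$. There the two kernels differ by $O(\gamma|y-p|^{-\nu}+\gamma|y-q|^{-\nu})$. For $|y-\bar y|>C\gamma$, write each bracket as the integral of a derivative along the segment $[p,q]$. This shows that they differ by $O(\gamma|y-\bar y|^{-\nu})$. Both errors have integral $O(\gamma)$, since $\nu<2$. The complement of $G(\Omega)$ contributes $O(\gamma)$ by the Cauchy–Schwarz inequality. ∎

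*Proof of* (b). Differentiating the equation twice at the critical point gives $H'=-(\nabla u)^TH-H\nabla u$. At a given time, use the eigenvectors of $H$ as axes. The eigenvalues then satisfy $\lambda_i'=-2\lambda_i\,\partial_iu_i$. With the axes suitably ordered, $\tan^2(\varphi/2)=|\lambda_1/\lambda_2|$, and so
$$\frac d{dt}\log\tan\frac\varphi2=2\,\partial_1\partial_2\psi(X)=-2\int\mathcal K(x-X)\,\big(\theta(x)-\theta(X)\big)\,dx,\qquad\mathcal K=\partial_1\partial_2k .$$
The integral converges absolutely, because $\nabla\theta(X)=0$.

By scaling, we may assume that $G$ exists with $r=1$. Then $G$ is injective and $G(B_1)\supset B(X,1/2)$. So the complement of $G(B_1)$ contributes $O(\|\theta\|_{L^\infty})$.

Let $g$ be the quadratic term in the Taylor expansion of $G$. On $B_1$,
$$\mathcal K(G(y)-X)\det\nabla G(y)=\mathcal K(y)+\operatorname{div}(\mathcal Kg)(y)+O(|y|^{-\nu}).$$
The function $\theta(G(y))-\theta(X)$ is $O(|y|^2)$ and is even in each of $y_1,y_2$. The first term on the right is odd in $y_1$, and the second is odd under $y\mapsto-y$. Their contributions therefore vanish. The remainder is integrable, and contributes at most $C_\nu\|\theta\|_{L^\infty}$. ∎
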